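\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{``Theorem''}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\gc}{\gamma_{\mathrm{c}}}
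\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\sgn}{sgn}

\title{Sharp conditions for the recurrence phase transition\\ of stochastic billiards with Markovian reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A particle travels in straight lines in the domain $\{|y|\le z^\gamma\}\subset\R^{1+d}$. At the boundary its new direction is drawn from a Markov kernel with no net drift and no grazing reflections. For $d=1$ and suitable smooth kernels, da Costa, Menshikov and Wade found a critical value $\gc$ separating recurrence from transience. We show that, in every dimension, a critical value exists as soon as the reflection density is H\"older continuous with exponent greater than $1/6$, and we classify every $\gamma$ by an integral test. The exponent is optimal: at $1/6$ the process can be transient in the paraboloid, yet recurrent in both narrower and wider domains. For exponents greater than $1/2$ we give a formula for $\gc$, show that its range is exactly $(0,1]$, and prove recurrence at $\gamma=\gc<1$. This exponent is optimal too.
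\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Overview}

For $d\ge1$ and $\gamma\in(0,1)$, consider the generalized parabolic domain
\[
\cD_\gamma:=\{(z,y)\in\R_+\times\R^d:|y|\le z^\gamma\}.
\]
A particle moves through $\cD_\gamma$ at unit speed. Whenever it meets the boundary, a Markov kernel $\cK$ turns its incoming direction into a random outgoing direction. Let $Z_n$ be the axial coordinate of the $n$th collision. The process is \emph{transient} if $Z_n\to\infty$ a.s., and \emph{recurrent} if $\liminf_n Z_n\le z_0$ a.s.\ for some constant $z_0$. We work in the critical regime, where the same kernel would produce no mean drift in a straight tube.

Da Costa, Menshikov and Wade~\cite{cmw} treated $d=1$. They found $\gc\in[0,1]$ such that the process is recurrent for $\gamma<\gc$ and transient for $\gamma>\gc$. Unless the drift vanishes for every incoming direction separately, their theorem needs a reflection density with two derivatives in the outgoing angle, together with a sign condition. They left open the case $\gamma=\gc$, whether $\gc$ can be $0$ or $1$, and higher dimensions~\cite[Remarks 3.3(c), 3.5, 1.1(a)]{cmw}.

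We address these questions and determine how much regularity the phase transition requires. Here is an informal version of Theorems~\ref{thm:test}--\ref{thm:critical} and Proposition~\ref{prop:examples}.

\begin{theorem*}
Let $d\ge1$. Consider uniquely ergodic kernels in the critical regime that have no grazing reflections, can always reflect forwards, and have an $a$-H\"older density.
\begin{enumerate}
\item If $a>1/6$, there is always a critical value $\gc\in[0,1]$, and an integral test classifies every $\gamma$. If $a\le1/6$, there need not be a critical value.
\item If $a>1/2$, the process is recurrent if and only if $\gamma\le\gc$, and the possible values of $\gc$ are exactly those in $(0,1]$. Both statements fail for $a\le1/2$.
\end{enumerate}
\end{theorem*}

The formal statements allow different exponents in the incoming and outgoing variables, and so cover the smooth kernels of~\cite{cmw}. The sharp condition on the pair of exponents is different for $d=1$ and $d\ge2$.

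As in~\cite{cmw}, we rescale $Z_n$ to a coordinate $X_n$ with bounded increments away from the apex. For a rough kernel the effective drift at $X_n=x$ may oscillate and be much larger than $1/x$, so Lamperti's criterion is not available. Instead we construct an exact harmonic function and compare it with the harmonic functions of billiards in thin cones. The errors in this comparison need not be absolutely summable. The main work is to show that they cancel.

Section~\ref{sec:model} describes the model and states the results. Section~\ref{sec:strip} constructs harmonic functions, Section~\ref{sec:class} proves the classification, and Section~\ref{sec:examples} builds the examples. Appendix~\ref{sec:app} contains a bilinear estimate that is used throughout.

\subsection{Motivation 1: Stochastic billiards}

Random reflections model a rarefied gas between microscopically rough walls. See~\cite{cpsv} for i.i.d.\ reflections in general domains, and~\cite{feres} for the way in which the structure of a wall leads to a Markov kernel. The recurrence transition in planar horns was discovered by Menshikov, Vachkovskaia and Wade~\cite{mvw} for i.i.d.\ reflections; see also~\cite[Ch.~6]{mpw}. To our knowledge, the classification in~\cite{cmw} is the most general one published for Markovian reflections.

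One expects a wider domain to favour transience, as it does for normally reflected Brownian motion~\cite{pinsky}. Our billiards are not assumed to be reversible, and it turns out that this monotonicity depends on the regularity of the kernel.

\subsection{Motivation 2: Random walks on half-strips}

Position and incoming direction form a Markov chain on a half-strip. Lamperti's theory~\cite{lamp} was extended to half-strips of finite width in~\cite{gw,lw}, and to compact cross-sections in~\cite{cmw}. From these papers we take the use of a Poisson equation to remove the direction-dependent part of the drift. Potentials and harmonic functions for walks on strips of finite width are studied in~\cite{bg,dg}.

Several other ingredients are classical. The exponent that we attach to a cone is the Cram\'er root of a Markov additive process (cf.~\cite{nn}). Lemma~\ref{lem:average} uses the Choquet--Deny maximum argument~\cite{cd}. The cancellation is obtained by the subdivision argument behind Young's integral~\cite{young}, now known as sewing~\cite{fp}. The examples are built from Weierstrass series.

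\section{Stochastic billiards}\label{sec:model}
\subsection{Model formulation and construction}

At a boundary point $(z,z^\gamma\hat y)$, with $z>0$ and $|\hat y|=1$, put $\theta:=\arctan(\gamma z^{\gamma-1})$. The inward normal is $(\sin\theta,-\hat y\cos\theta)$. The tangent space is spanned by the meridian vector $(\cos\theta,\hat y\sin\theta)$ and by $\{0\}\times\hat y^\perp$. Given an orthonormal basis of $\hat y^\perp$, we record an incoming or outgoing unit velocity by its tangential part
\[
v=(v_1,v_\perp)\in S:=\{v\in\R^d:|v|\le1\},
\]
where $v_1$ is the meridian component. We call $v$ the \emph{direction}. The normal component has size $\nu(v):=(1-|v|^2)^{1/2}$. If $d=1$, then $v$ is the sine of the angle used in~\cite{cmw}.

The particle carries the basis with it. A flight projects into a two-dimensional subspace of $\R^d$ (if $d\geq2$), and we apply the rotation of that subspace which takes the old $\hat y$ to the new one. For $d=2$ this just means using the azimuthal unit vector everywhere. For kernels invariant under rotations of $\hat y^\perp$, the basis plays no role. By conservation of angular momentum, a flight from radius $r$ to radius $r'$ multiplies $v_\perp$ by $r/r'$.

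Given the incoming direction $u$, the outgoing direction has law $\cK(u,\mathrm{d}v)=\kappa(u,v)\ud v$. We start away from the apex. Almost surely no flight is infinite or hits the apex. Put
\[
s:=\frac{\gamma}{1-\gamma},\qquad X_n:=\frac{Z_n^{1-\gamma}}{2(1-\gamma)},
\]
so that axial distance is measured in units of the local diameter. If $\alpha_n$ is the $n$th incoming direction, then $(X_n,\alpha_n)$ is a Markov chain on $\R_+\times S$.

We also need flights in the cone $|y|\le1+\eps z/2$, for small $\eps\ge0$. Here $\tan\theta=\eps/2$. Start at radius $1$ in direction $v$, with $|v|<1$, and put
\[
p_\eps:=v_1+\eps\nu(v)/2,\qquad k_\eps:=\nu(v)/(1-p_\eps^2).
\]
The axial velocity is $p_\eps\cos\theta$. Solving a quadratic equation gives the flight time $2k_\eps/\cos\theta$, and hence the new radius $1+\eps k_\eps p_\eps$. The scalar product of the velocity with the position relative to the apex grows at unit rate. Therefore the displacement in units of the local diameter, and the next incoming direction, are
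\begin{equation}\label{eq:cone}
t_\eps(v):=\frac{\log(1+\eps k_\eps p_\eps)}{\eps},\qquad
\Theta_\eps(v):=\frac{v+\eps k_\eps\mathbf e_1}{1+\eps k_\eps p_\eps}.
\end{equation}
Both are smooth up to $\eps=0$, and $\Theta_0$ is the identity. With a dot denoting $\partial_\eps$ at $\eps=0$,
\begin{equation}\label{eq:first}
t(v):=t_0(v)=\frac{v_1\nu(v)}{1-v_1^2},\qquad
\dot t(v)=\frac{\nu(v)^2}{2(1-v_1^2)^2},\qquad
\dot\Theta(v)\cdot\mathbf e_1=\nu(v).
\end{equation}
If $d=1$, then $t$ is the tangent of the outgoing angle.

\subsection{Assumptions and results}

Fix closed balls $S_0,S_1$ centred at $0$, with radii $0<r_0<r_1<1$. Call $\cK$ \emph{admissible} if the following conditions hold.
\begin{description}
\item[(A1)] The density $\kappa$ is continuous on $S^2$, and $\kappa(u,v)=0$ for $v\notin S_0$.
\item[(A2)] $\cK(u,\{v_1>0\})>0$ for every $u\in S$.
\item[(A3)] $\cK$ has a unique invariant probability measure, and its density $\varpi$ satisfies $\varpi(t)=0$.
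\end{description}
Here $\varpi(f):=\int\varpi f$. For $d=1$ these conditions amount to (B1)--(B4) of~\cite{cmw} together with the criticality condition $\bar\rho_1=0$.

Write $\|f\|=\|f\|_0$ for the supremum norm. For $0<r\le2$, let $\|f\|_r$ be $\|f\|$ plus the usual H\"older norm of $f$ in $C^r(S_1)$. Our regularity condition, for $a,b\in[0,2]$, is
\begin{description}
\item[(H$_{a,b}$)] $\ \sup_v\|\kappa(\cdot,v)\|_a+\sup_u\|\kappa(u,\cdot)\|_b<\infty$.
\end{description}
Condition (B5) of~\cite{cmw} implies (H$_{0,2}$). Set
\[
c:=a+b,\qquad \omega:=a+b+\max(a,b),\qquad
I_d(a,b):=\begin{cases}2\omega&\text{if }d=1,\\ 3c&\text{if }d\ge2.\end{cases}
\]
Note that $3c/2\le\omega\le2c$, and that $I_d(a,a)=6a$ for every $d$.

Let $C_0:=\{f\in C(S):\varpi(f)=0\}$. We use the following fact from~\cite[Proposition~A.1]{cmw}. If a Markov kernel on a compact metric space is continuous in total variation and has a unique invariant probability measure, then $I-\cK$ is an isomorphism of the space of centred continuous functions. Hence there is a unique $\psi\in C_0$ with $\psi=\cK(t+\psi)$. Define
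\[
\sigma^2:=\varpi(t^2+2t\psi),\qquad V(\eps):=\varpi(t_\eps+\psi\circ\Theta_\eps-\psi).
\]
We shall see that $\sigma^2>0$. By Lemma~\ref{lem:exist}, for small $\eps\geq0$ the equation
\begin{equation}\label{eq:frozen}
w(u)=\int\kappa(u,v)\Big[\int_0^{t_\eps(v)}\re^{-\lambda y}\ud y+\re^{-\lambda t_\eps(v)}w(\Theta_\eps v)\Big]\ud v
\end{equation}
has a unique solution $(\lambda(\eps),w_\eps)\in\R\times C_0$ near $(0,\psi)$. The equation says that
\[
G_\eps(x,u):=\int_0^x\re^{-\lambda(\eps)y}\ud y+\re^{-\lambda(\eps)x}w_\eps(u)
\]
is harmonic for the billiard in the cone. For a fixed large $y_0$, put
\[
\Lambda(y):=\int_{y_0}^y\lambda(1/r)\ud r.
\]
This function depends on $\cK$ but not on $\gamma$.

\begin{theorem}\label{thm:test}
Suppose that $\cK$ is admissible and satisfies \textup{(H$_{a,b}$)} with $I_d(a,b)>1$. For each $\gamma\in(0,1)$, the process is recurrent if
\begin{equation}\label{eq:test}
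\int_{y_0}^\infty\exp\Big(-\frac{\gamma}{1-\gamma}\Lambda(y)\Big)\ud y=\infty,
\end{equation}
and transient otherwise. In particular, there is $\gc\in[0,1]$ such that the process is recurrent for $\gamma<\gc$ and transient for $\gamma>\gc$.
\end{theorem}

The condition on $(a,b)$ is needed even for the existence of $\gc$.

\begin{theorem}\label{thm:sharp}
Let $d\ge1$ and $a,b>0$, with $I_d(a,b)\le1$. There is an admissible kernel satisfying \textup{(H$_{a,b}$)} for which the process is transient at $\gamma=1/2$, and recurrent for all $\gamma$ sufficiently close to $0$ or to $1$.
\end{theorem}

With more regularity the classification becomes explicit.

\begin{theorem}\label{thm:critical}
Suppose that $\cK$ is admissible and satisfies \textup{(H$_{a,b}$)}. Suppose either that $a+b>1$, or that $a+b>0$ and $\cK t\equiv0$. Then $\mu:=\lim_{\eps\downarrow0}V(\eps)/\eps$ exists in $\R$. For $\gamma\in(0,1)$, the process is recurrent if $\gamma\le\gc$ and transient if $\gamma>\gc$, where
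\begin{equation}\label{eq:gc}
\gc=\frac{\sigma^2}{\sigma^2+2\max(\mu,0)}\in(0,1].
\end{equation}
\end{theorem}

If $\cK t\equiv0$, then $\psi=0$, $\sigma^2=\varpi(t^2)$ and $\mu=\varpi(\dot t)$, so~\eqref{eq:gc} makes sense without any H\"older condition.

\begin{proposition}\label{prop:examples}
Let $d\ge1$.
\begin{enumerate}
\item Every number in $(0,1]$ is the critical value of an admissible kernel with $C^\infty$ density.
\item Let $a,b>0$ with $a+b=1$. Among admissible kernels satisfying \textup{(H$_{a,b}$)}, there is one with $\gc=0$, and one with $\gc\in(0,1)$ for which the process is transient at $\gc$.
\item There is an admissible kernel with $\cK t\equiv0$ for which the process is transient at the value~\eqref{eq:gc}.
\end{enumerate}
\end{proposition}

\begin{remarks}\leavevmode
\begin{enumerate}
\item In the setting and notation of~\cite[Theorem~3.4]{cmw}, $\sigma^2=A_1+\bar\rho_2$ and $2\mu=1+\bar\rho_2-A_2$, so~\eqref{eq:gc} agrees with the value found there. The sign condition of that theorem reads $\sigma^2+2\mu\ge0$. The proof of Proposition~\ref{prop:examples}(a) shows that it can fail.
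\item For $\cK t\equiv0$, recurrence at $\gc$ was predicted in~\cite[Remark~3.3(c)]{cmw}. The prediction is thus correct under any H\"older condition, and false under continuity alone.
\item Here is a heuristic for $I_d$. If $d\ge2$, a flight at $X_n=x$ differs from a cone flight by order $x^{-3}$, and two successive reflections can turn this into a drift of order $x^{-3c}$. If $d=1$ that discrepancy is absent. But successive flights see cones that differ by order $x^{-2}$, and three reflections can turn this into a drift of order $x^{-2\omega}$. These drifts compete with Lamperti's scale $1/x$.
\item Like~\cite{cmw}, we exclude grazing reflections, and hence the Lambertian law. For each $d$, the two pairs with $ab=0$ and $I_d(a,b)=1$ are covered by neither Theorem~\ref{thm:test} nor Theorem~\ref{thm:sharp}.
\end{enumerate}
\end{remarks}

\section{Proofs for the half-strip chain}\label{sec:strip}

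From now on $\cK$ is admissible. Constants may depend on $\cK$ and $\gamma$, and estimates are uniform in the directions.

\subsection{Displacement estimates}

For a flight leaving position $x$ in direction $v\in S_1$, write $x'=x+\tau(x,v)$ for the next position and $u'=u'(x,v)$ for the next incoming direction. Put $h:=1/x$.

\begin{lemma}\label{lem:geometry}
For large $x$, the functions $\tau$ and $u'$ are smooth in $(h,v)$, up to and including $h=0$. There is a function $\rho=\rho(x,v)$, smooth in the same sense, such that
\[
\tau=t_{s/x}(v)+O(x^{-2}),\qquad u'=\Theta_{s/(x+\rho)}(v)+O(x^{-3}).
\]
The last error term is zero if $d=1$. The estimates may be differentiated in $v$.
\end{lemma}

\begin{proof}
Translate and rescale so that the flight starts at axial coordinate $0$ and radius $1$. The wall becomes $|y|=g(\zeta)$, where
\begin{equation}\label{eq:wall}
g(\zeta)=\big(1+\tfrac12(1+s)h\zeta\big)^\gamma=1+\tfrac12sh\zeta+O(h^2).
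\end{equation}
At $h=0$ this is a cylinder, which the ray leaves transversally. By convexity and the implicit function theorem, the exit coordinate $\zeta$ is smooth in $(h,v)$. Hence so are $u'$ and $\tau=\int_0^\zeta(2g)^{-1}$. The estimate for $\tau$ follows from~\eqref{eq:wall}.

The flight is also a chord of the cone with parameter $\bar\eps:=2\int_0^1g'(r\zeta)\ud r=sh+O(h^2)$. Let $\theta,\theta'$ be the inclinations of the wall at its two ends, and $\bar\theta:=\arctan(\bar\eps/2)$. Put $\Rot_\vartheta(v):=(v_1\cos\vartheta+\nu(v)\sin\vartheta,v_\perp)$. Changing frames at both ends gives
\[
u'=\Rot_{\theta'-\bar\theta}\circ\,\Theta_{\bar\eps}\circ\Rot_{\theta-\bar\theta}(v).
\]
Since $g^{(k)}=O(h^k)$, we have $\theta-\bar\theta=O(h^2)$. By the trapezoidal rule, $\theta+\theta'-2\bar\theta=O(h^3)$. As $\Theta_{\bar\eps}$ is within $O(h)$ of the identity in $C^1$, it follows that $u'=\Theta_{\bar\eps}(v)+O(h^3)$.

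If $d=1$, then $u'=\Rot_{\theta+\theta'}(v)$ and $\Theta_\eps=\Rot_{2\arctan(\eps/2)}$. The error therefore vanishes if we redefine $\bar\eps:=2\tan((\theta+\theta')/2)$. In either case $\rho:=s/\bar\eps-1/h$ is smooth.
\end{proof}

Fix $B$ that bounds $|\tau|$ for large $x$ and $|t_\eps|$ for small $\eps$, on $S_1$.

\begin{lemma}\label{lem:basic}
The function $t$ has no critical point in $S_1$. Moreover $\sigma^2>0$, and $\limsup_nX_n=\infty$ a.s.
\end{lemma}

\begin{proof}
By~\eqref{eq:first}, the gradient of $t$ in $v_\perp$ vanishes only if $v_1=0$ or $v_\perp=0$. In both cases $\partial t/\partial v_1>0$.

Since $\psi=\cK(t+\psi)$ and $\varpi$ is invariant,
\[
\sigma^2=\iint\varpi(u)\kappa(u,v)\big(t(v)+\psi(v)-\psi(u)\big)^2\ud u\ud v.
\]
If this vanishes, then $t(v)+\psi(v)=\psi(u)$ on the open set where $\varpi(u)\kappa(u,v)>0$. A point at which $\varpi>0$ occurs both as a first and as a second coordinate in this set. So both $\psi$ and $t+\psi$ are constant near it, which is impossible.

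By (A1), (A2) and compactness, $\cK(u,\{v_1\ge\delta\})\ge\delta$ for some $\delta>0$ and all $u$. For $v\in S_0$ with $v_1\ge\delta$, the axial velocity $v_1\cos\theta+\nu(v)\sin\theta$ has a positive lower bound. As $\partial\cD_\gamma$ is $C^1$, so do the lengths of such flights from a bounded region. The particle thus leaves any bounded region within a bounded number of steps with probability bounded below.
\end{proof}

\subsection{Harmonic functions}

The transition operators in $\cD_\gamma$ and in the cylinder are
\[
\cP f(x,u):=\int\kappa(u,v)f(x',u')\ud v,\qquad \cP_0f(x,u):=\int\kappa(u,v)f(x+t(v),v)\ud v.
\]

\begin{lemma}\label{lem:average}
For every $\delta>0$ there is $n$ with the following property. For all large $x$ and all Borel $f$ with $|f|\le1$, the function $\bar f:=n^{-1}\sum_{k=1}^n\cP^kf$ has oscillation at most $\delta$ on $[x-B,x+B]\times S$.
\end{lemma}

\begin{proof}
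The functions $\bar f$ have a common modulus of continuity in $u$, inherited from $\kappa$, and $|\cP\bar f-\bar f|\le2/n$. Move $v$ along a gradient line of $t$ to the point $\tilde v$ with $t(\tilde v)=y+\tau(x+y,v)$. As $x\to\infty$ and $y\to0$, the map $v\mapsto\tilde v$ tends to the identity in $C^1$. This substitution shows that
\[
\cP\bar f(x+y,u)-\cP_0\bar f(x,u)\to0,
\]
uniformly in $f$, $n$ and $u$.

Suppose that the lemma fails. For each $n$ choose a counterexample $f_n$ at a position $x_n\ge n^2$. By the preceding estimates and the Arzel\`a--Ascoli argument, a subsequence of $\bar f_n(x_n+\cdot,\cdot)$ converges locally uniformly. The limit $g$ is bounded, uniformly continuous and non-constant on $\R\times S$, and $\cP_0g=g$.

Fix $y$ and let $D(x,u):=g(x+y,u)-g(x,u)$. Suppose that $D_*:=\sup D>0$. After replacing $g$ by a limit of translates, we may assume that $D(0,v^0)=D_*$ for some $v^0$. If $D(x,u)=D_*$ and $\kappa(u,v)>0$, then $D(x+t(v),v)=D_*$.

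Choose $v^1,v^2,\dots$ with $\kappa(v^i,v^{i+1})\ge1/|S|$. By compactness there are $i\ge1$ and $j\ge i+2$ such that $v^j$ is close enough to $v^i$ to give $\kappa(v^{j-1},v^i)>0$. This is a loop from $v^i$ to itself. As $v^{i+1}$ varies slightly, the displacement around the loop fills an interval. Repeating the loop, we find that $D(\cdot,v^i)=D_*$ on arbitrarily long intervals. This contradicts the boundedness of $g$.

Hence $D\le0$ for every $y$, so $g$ does not depend on $x$. Then $\cK g=g$, and $g$ is constant, a contradiction.
\end{proof}

Let $\phi(x)$ and $w(x,u)$ be bounded Borel functions, defined for $x\ge x_0$. Put
\begin{equation}\label{eq:H}
\Phi(x):=\int_{x_0}^x\phi,\qquad H(x,u):=\int_{x_0}^x\re^{-\Phi(y)}\ud y+\re^{-\Phi(x)}w(x,u).
\end{equation}
The \emph{residual} $\cN(\phi,w):=\re^\Phi(\cP H-H)$ is given by
\[
\cN(\phi,w)(x,u)=\int\kappa(u,v)\Big[\int_x^{x'}\re^{\Phi(x)-\Phi(y)}\ud y+\re^{\Phi(x)-\Phi(x')}w(x',u')\Big]\ud v-w(x,u).
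\]
Set $q_0:=\cK(t^2/2+t\psi)$. Since $\varpi(q_0)=\sigma^2/2$, there is $\psi_1\in C_0$ with
\begin{equation}\label{eq:psi1}
\cK\psi_1-\psi_1=q_0-\sigma^2/2.
\end{equation}

\begin{proposition}\label{prop:harmonic}
Suppose that, as $x\to\infty$, we have $\phi^0(x)\to0$, $\|w^0(x,\cdot)-\psi\|\to0$, and $\cN(\phi^0,w^0)=O(x^{-p})$ for some $p>0$. Then there is a pair $(\phi,w)=(\phi^0,w^0)+O(x^{-p})$ whose residual vanishes for all large $x$. The process is recurrent if $\int^\infty\re^{-\Phi}=\infty$, and transient otherwise.
\end{proposition}

\begin{proof}
Take $n$ from Lemma~\ref{lem:average}. Given $f$, define
\[
\phi_f(x):=2\sigma^{-2}\bar f(x,0),\qquad w_f:=\sum_{k=0}^{n-1}\Big(1-\frac kn\Big)\cP^kf+\phi_f(x)\psi_1(u).
\]
Applying $\cP-I$ to the sum gives $\bar f-f$. Let $f^*(x)$ be the supremum of $|f|$ over positions within $(n+1)B$ of $x$. At any pair that tends to $(0,\psi)$, the derivative of $\cN$ in the direction $(\phi_f,w_f)$ is
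\[
(\cP-I)w_f-\int\kappa(u,v)\int_0^\tau\phi_f(x+r)\big(\tau-r+\psi(u')\big)\ud r\ud v+o(1)f^*(x).
\]
By Lemma~\ref{lem:average} and~\eqref{eq:psi1}, this equals
\[
\bar f-f+\phi_f(x)(\cK\psi_1-\psi_1-q_0)+(O(\delta)+o(1))f^*(x)=-f+(O(\delta)+o(1))f^*(x).
\]
The constant in $O(\delta)$ does not depend on $n$.

Consider the Banach space of Borel functions $f$ that vanish for $x<x_1$, with norm $\sup x^p|f(x,u)|$. On this space consider the map
\[
f\mapsto f+\mathbf 1_{\{x\ge x_1\}}\,\cN(\phi^0+\phi_f,w^0+w_f).
\]
The image of $0$ has norm at most a constant $C$ that does not depend on $x_1$. Choose $\delta$ small and then $x_1$ large. The map has Lipschitz constant at most $1/2$ on the ball of radius $2C$. Its fixed point gives $(\phi,w)$.

Now $H$ is harmonic for $x\ge x_1$, and $\phi\to0$. If $\int^\infty\re^{-\Phi}=\infty$, then $H\sim\int_{x_0}^x\re^{-\Phi}\to\infty$. Stopped on entering $\{x<x_1\}$, the martingale $H(X_n,\alpha_n)$ is bounded below and so converges. By Lemma~\ref{lem:basic} the stopping time is a.s.\ finite from every starting point. This gives recurrence.

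Otherwise, $\int_{x_0}^\infty\re^{-\Phi}-H\sim\int_x^\infty\re^{-\Phi}$ is positive and harmonic for large $x$, and tends to $0$. By optional stopping, for each fixed large $r$ the probability of ever reaching $[0,r]$ from $x$ tends to $0$ as $x\to\infty$. With Lemma~\ref{lem:basic}, this gives transience.
\end{proof}

The following criterion of Lamperti type will serve for the case $\cK t\equiv0$ and for Theorem~\ref{thm:sharp}.

\begin{lemma}\label{lem:lamperti}
Suppose that \textup{(H$_{a,b}$)} holds with $c>0$. Suppose that, for some $\delta>0$, Borel functions $\tilde w=\psi+O(x^{-\delta})$ and $M(x)=O(1/x)$ satisfy
\[
(\cP-I)(x+\tilde w)=M(x)+O(x^{-1-\delta}),\qquad \sup_{|y-x|\le B}|M(y)-M(x)|=O(x^{-1-\delta}).
\]
Then the process is recurrent if $\int^\infty\exp(-2\sigma^{-2}\int^xM)\ud x=\infty$, and transient otherwise.
\end{lemma}

\begin{proof}
We may assume that $\delta\le c<1$. The functions $\psi$ and $\psi_1$ have finite $\|\cdot\|_a$ norm, since they lie in the range of $\cK$. Take $\phi^0:=2M/\sigma^2$ and $w^0:=\tilde w+\phi^0\psi_1$. Expand the exponentials in the residual, and use Lemma~\ref{lem:bilinear} to replace $u'$ by $v$ in the terms of order $1/x$. This gives
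\[
\cN(\phi^0,w^0)=M+\phi^0(\cK\psi_1-\psi_1-q_0)+O(x^{-1-\delta})=O(x^{-1-\delta}).
\]
Apply Proposition~\ref{prop:harmonic}, noting that $\phi-\phi^0$ is integrable.
\end{proof}

\section{Proofs of the classification}\label{sec:class}
\subsection{Thin cones}

Let $F(\eps,\lambda,w)$ be the right-hand side of~\eqref{eq:frozen} minus $w$.

\begin{lemma}\label{lem:exist}
For small $\eps\ge0$, equation~\eqref{eq:frozen} has a unique solution $(\lambda(\eps),w_\eps)$ in a fixed neighbourhood of $(0,\psi)$ in $\R\times C_0$. The solution is continuous in $\eps$, and in that neighbourhood
\begin{equation}\label{eq:ift}
|\lambda-\lambda(\eps)|+\|w-w_\eps\|\le C\|F(\eps,\lambda,w)\|.
\end{equation}
\end{lemma}

\begin{proof}
The substitution $v\mapsto\Theta_\eps v$ shows that $F$ and its derivative in $(\lambda,w)$ are jointly continuous in norm. At $(0,0,\psi)$ we have $F=0$, and the derivative is $(l,g)\mapsto(\cK-I)g-lq_0$. Since $\varpi(q_0)>0$, this is an isomorphism from $\R\times C_0$ onto $C(S)$. The implicit function theorem applies.
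\end{proof}

At the solution, minus the derivative of $F$ is $\cL_\eps(l,g):=(I-Q_\eps)g+lq_\eps$. Here, with $\lambda=\lambda(\eps)$,
\[
Q_\eps g:=\cK(\re^{-\lambda t_\eps}g\circ\Theta_\eps),\qquad
q_\eps:=\cK\Big(\int_0^{t_\eps}y\re^{-\lambda y}\ud y+t_\eps\re^{-\lambda t_\eps}w_\eps\circ\Theta_\eps\Big).
\]
Let $\ell_\eps(f)$ be the first component of $\cL_\eps^{-1}f$. We regard $\ell_\eps$ as a signed measure on $S$; its total variation is bounded uniformly in $\eps$. By definition $\ell_\eps(q_\eps)=1$, and $\ell_\eps(I-Q_\eps)=0$ on $C_0$. By~\eqref{eq:frozen}, $Q_\eps$ fixes $1-\lambda(\eps)w_\eps\notin C_0$. Hence $\ell_\eps Q_\eps=\ell_\eps$ on all of $C(S)$. In other words,
\begin{equation}\label{eq:left}
\ell_\eps(f)=\int n_\eps\,f\circ\Theta_\eps,\quad\text{where}\quad n_\eps:=\re^{-\lambda(\eps)t_\eps}m_\eps,\quad m_\eps(v):=\ell_\eps(\kappa(\cdot,v)).
\end{equation}
At $\eps=0$ we have $n_0=2\sigma^{-2}\varpi$.

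Suppose now that (H$_{a,b}$) holds with $0<c<1$. Then $\|w_\eps\|_a$, $\|q_\eps\|_a$ and $\|n_\eps\|_b$ are bounded. For $r\in\{a,b\}$, call a function $f$ \emph{$(r,\Delta)$-small} if
\[
\|f\|=O(\Delta^c)\quad\text{and}\quad\|f\|_r=O(\Delta^r).
\]
Let $\cB(f,g)=\int_Uf\,(g\circ T_1-g\circ T_0)$ be as in Lemma~\ref{lem:bilinear}(a), with $\|T_1-T_0\|_{C^1}=O(\Delta)$. Then
\begin{equation}\label{eq:gain}
\cB(f,g)=O(\Delta^\omega)\quad\text{if}\quad
\begin{cases}\|f\|_b=O(1)\text{ and }g\text{ is }(a,\Delta)\text{-small, or}\\ \|g\|_a=O(1)\text{ and }f\text{ is }(b,\Delta)\text{-small.}\end{cases}
\end{equation}
Indeed, in the first case the lemma with exponents $(a,b)$ gives $O(\Delta^{c+a})$, and with exponents $(0,b)$ it gives $O(\Delta^{b+c})$. The second case is symmetric.

\begin{lemma}\label{lem:cone}
Suppose that \textup{(H$_{a,b}$)} holds with $0<c<1$. Let $\eps,\eta\ge0$ be small, with $|\eps-\eta|\le\Delta\le1$. Then $\lambda(\eps)-\lambda(\eta)=O(\Delta^c)$, the function $w_\eps-w_\eta$ is $(a,\Delta)$-small, and $n_\eps-n_\eta$ is $(b,\Delta)$-small. Moreover,
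\begin{equation}\label{eq:response}
\lambda(\eps)-\lambda(\eta)=\int n_\eta\Big[(t_\eps-t_\eta)\big(1-\lambda(\eta)w_\eta\circ\Theta_\eta\big)+w_\eta\circ\Theta_\eps-w_\eta\circ\Theta_\eta\Big]+O(\Delta^\omega).
\end{equation}
\end{lemma}

\begin{proof}
Since $F(\eta,\lambda(\eta),w_\eta)=0$, Lemma~\ref{lem:bilinear} gives $F(\eps,\lambda(\eta),w_\eta)=O(\Delta^c)$. By~\eqref{eq:ift}, both $|\lambda(\eps)-\lambda(\eta)|$ and $\|w_\eps-w_\eta\|$ are $O(\Delta^c)$. The square brackets in~\eqref{eq:frozen} for the two solutions then differ pointwise by $O(\Delta^a)$. As $\|\cK g\|_a\le C\|g\|$, we get $\|w_\eps-w_\eta\|_a=O(\Delta^a)$.

Lemma~\ref{lem:bilinear} also gives $\|q_\eps-q_\eta\|=O(\Delta^c)$ and
\[
\|(Q_\eps-Q_\eta)g\|\le C\min(\Delta^b\|g\|,\Delta^c\|g\|_a).
\]
If $(l,g)=\cL_\eta^{-1}f$, then $g=f+Q_\eta g-lq_\eta$, so $\|g\|_a\le C\|f\|_a$. The identity $\cL_\eps^{-1}-\cL_\eta^{-1}=\cL_\eps^{-1}(\cL_\eta-\cL_\eps)\cL_\eta^{-1}$ therefore yields
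\[
|(\ell_\eps-\ell_\eta)f|\le C\min(\Delta^b\|f\|,\Delta^c\|f\|_a).
\]
Use the second bound with $f=\kappa(\cdot,v)$, and the first with $f=\kappa(\cdot,v)-\kappa(\cdot,\tilde v)$. This shows that $m_\eps-m_\eta$ is $(b,\Delta)$-small. Hence so is $n_\eps-n_\eta$.

Finally, expand $F(\eps,\cdot,\cdot)$ about its zero and apply $\ell_\eps$ to obtain
\[
\lambda(\eps)-\lambda(\eta)=\ell_\eps\big(F(\eps,\lambda(\eta),w_\eta)-F(\eta,\lambda(\eta),w_\eta)\big)+O(\Delta^{2c}).
\]
The change from $t_\eta$ to $t_\eps$ contributes the first term of~\eqref{eq:response}, up to $O(\Delta^{1+c})$. What remains is
\[
\int m_\eps\re^{-\lambda(\eta)t_\eps}(w_\eta\circ\Theta_\eps-w_\eta\circ\Theta_\eta).
\]
The weight here differs from $n_\eta$ by a $(b,\Delta)$-small function, so~\eqref{eq:gain} completes the proof.
\end{proof}

\subsection{From cones to parabolic domains}

The next result is the heart of the proof of Theorem~\ref{thm:test}.

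\begin{proposition}\label{prop:potential}
Suppose that \textup{(H$_{a,b}$)} holds with $I_d(a,b)>1$. There is a pair $(\phi,w)$ as in Proposition~\ref{prop:harmonic} for which
\[
\Phi(x)=\int_{x_0}^x\lambda(s/y)\ud y+O(1).
\]
\end{proposition}

\begin{proof}
By decreasing $a$ and $b$ in proportion, we may assume that $1/2<\omega<1$, while keeping $I_d(a,b)>1$.

\medskip\noindent\emph{Step 1: local comparison.}
Take $\phi^0(x):=\lambda(s/x)$ and $w^0(x,\cdot):=w_{s/x}$. In the residual at $x$, freeze $\phi^0$ and $w^0$ at $x$, then replace $\tau$ by $t_{s/x}$ and $u'$ by $\Theta_{s/x}v$. The result is zero, by~\eqref{eq:frozen}. By Lemmas~\ref{lem:cone}, \ref{lem:geometry} and~\ref{lem:bilinear}, the changes cost $O(x^{-2c})$. Proposition~\ref{prop:harmonic} thus gives a harmonic $H$ with
\[
\phi(x)=\lambda(s/x)+O(x^{-2c}),\qquad\|w(x,\cdot)-w_{s/x}\|=O(x^{-2c}).
\]
Subtracting~\eqref{eq:frozen} from $\cN(\phi,w)=0$ expresses $w(x,\cdot)-w_{s/x}$ as $\cK g$, with $\|g\|=O(x^{-2a})$. This difference is therefore $(a,x^{-2})$-small.

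Normalize $H$ around $x$ by setting
\[
H_x(r,u):=\int_0^r\re^{\Phi(x)-\Phi(x+y)}\ud y+\re^{\Phi(x)-\Phi(x+r)}w(x+r,u).
\]
This is an affine function of $H(x+r,u)$. By Lemma~\ref{lem:cone}, if $\Delta\ge x^{-2}$ and $\eta=s/x+O(\Delta)$, then, uniformly for bounded $r$,
\begin{equation}\label{eq:close}
H_x(r,\cdot)-G_\eta(r,\cdot)\quad\text{is }(a,\Delta)\text{-small}.
\end{equation}

\medskip\noindent\emph{Step 2: a flux identity.}
Define
\begin{align*}
\cJ_\eta G&:=\int n_\eta(v)\int_0^{t_\eta(v)}\re^{\lambda(\eta)r}G(r,\Theta_\eta v)\ud r\ud v,\\
\cI_\eta(x)&:=\int n_\eta(v)\int_x^{x+\rho(x,v)}w_\eta(\Theta_{s/y}v)\ud y\ud v,\\
\Psi(\eta,x)&:=\cJ_\eta H_x+\cI_\eta(x).
\end{align*}
With $\lambda=\lambda(\eta)$, equation~\eqref{eq:frozen} gives
\[
\cJ_\eta1=\int m_\eta\int_0^{t_\eta}\re^{-\lambda y}\ud y=\ell_\eta(w_\eta-Q_\eta w_\eta)=0.
\]
Also $\cJ_\eta G_\eta=\ell_\eta(q_\eta)=1$, because $\int_0^t\int_0^r\re^{-\lambda(t-r+y)}\ud y\ud r=\int_0^ty\re^{-\lambda y}\ud y$. We claim that, for large integers $k$,
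\begin{equation}\label{eq:flux}
\int_k^{k+1}\big(\phi(x)-\lambda(s/x)\big)\ud x=\Psi(s/k,k+1)-\Psi(s/k,k)+O(k^{-I_d(a,b)}).
\end{equation}

Fix $\eta=s/k$ and $\lambda=\lambda(\eta)$. Harmonicity at $k+r$ reads
\[
H_k(r,u)=\int\kappa(u,v)H_k\big(r+\tau(k+r,v),u'(k+r,v)\big)\ud v.
\]
Integrate this against $\re^{\lambda r}\ud r\,\ell_\eta(\mathrm{d}u)$ over $[0,1]\times S$. On the left use~\eqref{eq:left}. On the right, for fixed $v$, take $r+\tau$ as the new variable. The Jacobian is $1+O(k^{-2})$, and $\tau=t_\eta+O(k^{-2})$. We obtain
\begin{equation}\label{eq:balance}
\int n_\eta\int_0^1\re^{\lambda r}H_k(r,\Theta_\eta v)\ud r\ud v=\int n_\eta\int_{t_\eta}^{1+t_\eta}\re^{\lambda r}H_k(r,T_rv)\ud r\ud v+O(k^{-2}).
\end{equation}
Here $T_rv$ is the incoming direction of the flight that has outgoing direction $v$ and lands at $k+r$. Since $1/x'=h/(1+h\tau)$ can be inverted smoothly in $h$, Lemma~\ref{lem:geometry} gives $\|T_r-\Theta_\eta\|_{C^2}=O(k^{-2})$. Put
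\[
E_k:=\int n_\eta\int_{t_\eta}^{1+t_\eta}\re^{\lambda r}\big[H_k(r,T_rv)-H_k(r,\Theta_\eta v)\big]\ud r\ud v.
\]
We have $\int_t^{1+t}-\int_0^1=\int_1^{1+t}-\int_0^t$. Also, $H_k(1+r,u)$ differs from $\re^{\Phi(k)-\Phi(k+1)}H_{k+1}(r,u)$ by a constant, and $\cJ_\eta1=0$. So~\eqref{eq:balance} becomes
\[
\re^{\lambda+\Phi(k)-\Phi(k+1)}\cJ_\eta H_{k+1}-\cJ_\eta H_k+E_k=O(k^{-2}).
\]
The exponent is $O(k^{-2c})$, and $\cJ_\eta H_{k+1}=1+O(k^{-2c})$ by~\eqref{eq:close}. As $\omega\le2c$, it follows that
\begin{equation}\label{eq:increment}
\Phi(k+1)-\Phi(k)=\lambda+\cJ_\eta(H_{k+1}-H_k)+E_k+O(k^{-2\omega}).
\end{equation}

We now evaluate $E_k$. For fixed $r$, the $v$-integral is over $\{r-1\le t_\eta\le r\}$. By~\eqref{eq:close} and~\eqref{eq:gain}, replacing $H_k$ by $G_\eta$ costs $O(k^{-2\omega})$. Undoing the change of variable then gives
\[
E_k=\int_k^{k+1}\int n_\eta(v)\big[w_\eta(u'(x,v))-w_\eta(\Theta_\eta v)\big]\ud v\ud x+O(k^{-2\omega}).
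\]
Replace $u'$ by $\Theta_{s/(x+\rho)}v$. This is exact if $d=1$. If $d\ge2$ it costs $O(k^{-3c})$, by Lemmas~\ref{lem:geometry} and~\ref{lem:bilinear}. Then, for fixed $v$, substitute $y=x+\rho(x,v)$, whose Jacobian is $1+O(k^{-2})$. This yields
\[
E_k=\int_k^{k+1}\int n_\eta\big[w_\eta\circ\Theta_{s/y}-w_\eta\circ\Theta_\eta\big]\ud v\ud y+\cI_\eta(k+1)-\cI_\eta(k)+O(k^{-I_d(a,b)}).
\]
By~\eqref{eq:response}, the double integral is $\int_k^{k+1}\lambda(s/y)\ud y-\lambda+O(k^{-2\omega})$. Together with~\eqref{eq:increment}, this proves~\eqref{eq:flux}.

\medskip\noindent\emph{Step 3: increments of $\Psi$.}
Let $R$ be large and $R^{-2}\le\Delta\le R^{-1}$. Let $x,y\in[R,2R]$ with $|x-y|\le\Delta R^2$, and let $\eps,\eta=s/x+O(\Delta)$. We show that
\begin{align}
\Psi(\eta,y)-\Psi(\eta,x)&=O(\Delta^c),\label{eq:single}\\
\Psi(\eps,y)-\Psi(\eps,x)-\Psi(\eta,y)+\Psi(\eta,x)&=O(\Delta^\omega).\label{eq:mixed}
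\end{align}

Consider first $\cJ_\eta(H_y-H_x)$. By~\eqref{eq:close}, $(H_y-H_x)(r,\cdot)$ is $(a,\Delta)$-small, so this term is $O(\Delta^c)$. Changing $\eta$ to $\eps$ in $n_\eta$, $\lambda(\eta)$ and $t_\eta$ costs $O(\Delta^{2c})$. Changing it in $\Theta_\eta$ costs $O(\Delta^\omega)$, by~\eqref{eq:gain} applied for each fixed $r$.

Next write $\rho_x:=\rho(x,\cdot)$ and $T_{x,r}v:=\Theta_{s/(x+r\rho_x(v))}v$, for $r\in[0,1]$. Both are smooth in $(1/x,v)$, so they change by $O(\Delta)$ in $C^1$ when $x$ is replaced by $y$. Hence
\[
\cI_\eta(y)-\cI_\eta(x)=\int_0^1\int n_\eta\rho_x\,\big(w_\eta\circ T_{y,r}-w_\eta\circ T_{x,r}\big)\ud v\ud r+O(\Delta).
\]
This is $O(\Delta^c)$, by Lemma~\ref{lem:bilinear}. By Lemma~\ref{lem:cone} and~\eqref{eq:gain}, changing $\eta$ to $\eps$ first in $n_\eta$ and then in $w_\eta$ costs $O(\Delta^\omega)$. This proves~\eqref{eq:single} and~\eqref{eq:mixed}.

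\medskip\noindent\emph{Step 4: summation.}
Put $\Xi(i,j):=\Psi(s/i,j)-\Psi(s/i,i)$. For integers $R\le i<j<l\le2R$, estimate~\eqref{eq:mixed} gives
\[
|\Xi(i,l)-\Xi(i,j)-\Xi(j,l)|\le C\big((l-i)/R^2\big)^\omega.
\]
Let $R<R'\le2R$ be integers. Bisect $[R,R']$ repeatedly at integer points until only unit intervals remain. Generation $m$ has at most $2^m$ intervals, each of length $O(2^{-m}R)$. Using also~\eqref{eq:single}, we find
\[
\Big|\sum_{k=R}^{R'-1}\Xi(k,k+1)\Big|\le|\Xi(R,R')|+C\sum_{1\le2^m\le2R}2^m(2^mR)^{-\omega}=O(R^{-c}+R^{1-2\omega}).
\]
This bound is summable over dyadic $R$, since $\omega>1/2$. The errors in~\eqref{eq:flux} are summable, since $I_d(a,b)>1$. The proposition follows.
\end{proof}

\subsection{Recurrence classification}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
By Proposition~\ref{prop:potential}, $\Phi(x)=s\Lambda(x/s)+O(1)$. Proposition~\ref{prop:harmonic} then gives the test~\eqref{eq:test}. The function $\Lambda$ is Lipschitz. So if $\int^\infty\re^{-s\Lambda}<\infty$, then $\Lambda(y)\to\infty$, and the integral converges for every larger $s$ as well. This proves the existence of $\gc$.
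\end{proof}

If $a+b\ge1$, we can lower the exponents so that $c=5/6$, and then $\omega\ge5/4$. The case $\eta=0$ of~\eqref{eq:response} gives
\begin{equation}\label{eq:linear}
\lambda(\eps)=2\sigma^{-2}V(\eps)+O(\eps^{5/4}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Suppose first that $a+b>1$. We may assume that $1<c\le5/4$. Both $\|\varpi\|_b$ and $\|\psi\|_a$ are finite, and $\varpi(t_\eps)$ is a smooth function of $\eps$ that vanishes at $0$. By Lemma~\ref{lem:bilinear}(b),
\[
V(\eps)/\eps-V(\eta)/\eta=O(\eps^{c-1})\qquad\text{for }\eps/2\le\eta\le\eps.
\]
Summing over dyadic scales gives $V(\eps)=\mu\eps+O(\eps^c)$ for some $\mu\in\R$. By~\eqref{eq:linear}, $\Lambda(y)=2\mu\sigma^{-2}\log y+O(1)$. So~\eqref{eq:test} holds if and only if $2s\mu\le\sigma^2$, that is, if and only if $\gamma\le\gc$.

Now suppose that $\cK t\equiv0$. We may assume that $0<c<1$. Here $\psi=0$ and $\mu=\varpi(\dot t)$. Choose $g\in C_0$ with $g-\cK g=\cK\dot t-\mu$; then $\|g\|_a<\infty$. By Lemmas~\ref{lem:geometry} and~\ref{lem:bilinear}, the function $\tilde w:=sg/x$ satisfies
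\[
(\cP-I)(x+\tilde w)=s\mu/x+O(x^{-1-c}).
\]
Lemma~\ref{lem:lamperti} gives the same classification.
\end{proof}

\section{Proofs for the examples}\label{sec:examples}
\subsection{A family of kernels}

Fix a smooth, even probability density $p_*$ that is positive exactly on the interior of $S_0$. Fix open balls $U_0,\dots,U_3$ with disjoint closures inside $\{p_*>0,\ v_1>0\}$. If $d\ge2$, let the closures also avoid $\{v_\perp=0\}$. Take non-zero smooth functions $\chi_i$, compactly supported in $U_i$, with $0\le\chi_i\le\min(1,p_*/2)$. Take a smooth $q$, compactly supported in $U_3$, with
\[
|q|\le p_*/2,\qquad \int q=0,\qquad q_*:=\int qt>0.
\]

Except in the proof of Proposition~\ref{prop:examples}(c), our kernels have the form
\[
\kappa(u,v)=p(v)+\kappa_1(u,v),\qquad\int\kappa_1(u,v)\ud v=0,
\]
where $\kappa_1$ is compactly supported in $\bigcup_{i<j}U_i\times U_j$. The operator $\cK_1$ with kernel $\kappa_1$ is then nilpotent. Hence $\varpi(f)=\sum_{k\ge0}\int p\,\cK_1^kf$. If $\varpi(t)=0$, then $\psi=\sum_{k\ge1}\cK_1^kt$ up to an additive constant.

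We need $\int p=1$ and $\sum_k\int p\,\cK_1^kt=0$. Adding to $p$ a function $p_1$ supported in $U_3$ changes these two quantities by $\int p_1$ and $\int p_1t$. So a unique linear combination of $\chi_3$ and $q$ enforces both conditions. \emph{We always add this correction to $p$.} In each example it tends to zero as the frequencies tend to infinity. For large frequencies, therefore, $\kappa\ge0$ everywhere and $\kappa(u,\cdot)\ge p_*/4$ on $U_3$. This gives (A2) and, by Doeblin's condition, uniqueness in (A3).

\begin{proof}[Proof of Proposition~\ref{prop:examples}(a)]
For $\beta\in[-1,1]$ and large $N$, take
\begin{equation}\label{eq:base}
p=p_*+\chi_0\cos(Nv_1),\qquad\kappa_1(u,v)=\beta\chi_0(u)\sin(Nu_1)\,q(v).
\end{equation}
Up to a constant, $\psi=\beta q_*\chi_0\sin(Nu_1)$. Also $\varpi=p$ on $U_0$. By~\eqref{eq:first},
\[
\mu=\varpi(\dot t+\dot\Theta\cdot\nabla\psi)=\tfrac12\beta Nq_*\int\nu\chi_0^2+O(1),
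\]
while $\sigma^2>0$ is bounded above uniformly in $N$ and $\beta$. For fixed $N$, both $\mu$ and $\sigma^2$ are continuous in $\beta$. Hence $\mu/\sigma^2$ takes every real value, and~\eqref{eq:gc} gives the result.
\end{proof}

We shall perturb a fixed \emph{base kernel} of the form~\eqref{eq:base} by Weierstrass series. Recall that $\sum_j2^{-jr}c_j\re^{\mathrm{i}2^jy}$ is $r$-H\"older if $0<r<1$ and $(c_j)$ is bounded. Let $\varphi$ be smooth and without critical points near the closures of $U_1$ and $U_2$. For large $J$, add to $p$ the function
\begin{equation}\label{eq:pseries}
\chi_1(v)\sum_{j\ge J}2^{-jb}\cos(2^j\varphi(v)).
\end{equation}
Add to $\kappa_1$ either
\begin{equation}\label{eq:two}
\chi_1(u)q(v)\sum_{j\ge J}c_j2^{-ja}\sin(2^j\varphi(u)),
\end{equation}
or, when $d=1$ and $\varphi=\arcsin$,
\begin{equation}\label{eq:three}
\begin{split}
&\chi_1(u)\chi_2(v)\sum_{j\ge J}2^{-j\max(a,b)}\sin\big(2^j(\varphi(u)+\varphi(v))\big)\\
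&\qquad+\chi_2(u)q(v)\sum_{j\ge J}c_j2^{-ja}\cos(2^j\varphi(u)).
\end{split}
\end{equation}
For~\eqref{eq:three}, choose $\chi_2(\sin\vartheta)\cos\vartheta$ to be the convolution of a bump with the indicator of a short interval of length $2\pi2^{-j_0}$. Then~\eqref{eq:three} has zero integral in $v$ when $J\ge j_0$. For $a,b\in(0,1)$ the new kernel satisfies (H$_{a,b}$). As $J\to\infty$ it converges uniformly to the base kernel, and its variance $\sigma_J^2$ converges to that of the base kernel.

Below we insert these series into integrals and expand products of trigonometric functions as sums. Each term involving a series is then an oscillatory integral with a smooth, compactly supported amplitude. It depends smoothly on $h$, or on $\eps$ in the case of cone flights. Call such a term \emph{resonant} if its phase vanishes identically at $h=0$.

If $N,N'\in\{0,\pm2^j:j\geq0\}$ and $N+N'\ne0$, then $|N+N'|\ge\frac12\max(|N|,|N'|)$. Consequently, in each non-resonant term the gradient of the phase is at least a constant times the largest frequency $N$ present, uniformly for small $h$. Repeated integration by parts shows that the term and its first two $h$-derivatives are $O(1/N)$. There are $O(\log^2N)$ terms with largest frequency $N$. Thus
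\begin{equation}\label{eq:nonres}
\text{the non-resonant terms sum to a function of $h$ that is $o(1)$ in $C^2$ as $J\to\infty$.}
\end{equation}

\subsection{Failure of the phase transition}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By increasing $a$ and $b$, we may assume that $I_d(a,b)=1$. Take a base kernel with $\mu<0$, and let $c_j=A$, a large constant to be chosen. Add~\eqref{eq:pseries} to $p$. If $d=1$, use~\eqref{eq:three} and put $n=2$. If $d\ge2$, use~\eqref{eq:two} with $\varphi(v)=\log(\nu(v)/|v_\perp|)$ and put $n=3$.

Let $\cR f(x,u):=\int\kappa_1(u,v)f(x',u')\ud v$. For large $x$ this operator is nilpotent, and $\cR1=0$. Applying it to the coordinate function $x$, set $\tilde w:=\sum_{k\ge1}\cR^kx$. Then $\cR(x+\tilde w)=\tilde w$, and so
\begin{equation}\label{eq:M}
(\cP-I)(x+\tilde w)=M(x):=\int p(v)\big[\tau(x,v)+\tilde w(x',u')\big]\ud v.
\end{equation}
Since $\kappa_1$ is H\"older, $\tilde w=\psi+O(x^{-\delta})$ for some $\delta>0$, up to an additive constant which we may discard.

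By~\eqref{eq:nonres}, the part of $M$ that is not resonant is a $C^2$ function of $h$. To first order in $h$, every flight is a cone flight with $\eps=sh$. So the derivative of this part at $h=0$ is $s\mu_J$, where $\mu_J$ does not depend on $s$, and $\mu_J\to\mu$ as $J\to\infty$. To describe the resonant part, put
\[
W(y):=\sum_{j\ge J}2^{-j/n}\sin(2^jy).
\]

\medskip\noindent\emph{The case $d=1$.}
Resonance arises only from two successive flights with outgoing directions $v\in U_1$ and $\hat v\in U_2$. Let them end at positions $x',x''$ with directions $u',\hat u'$. At $h=0$ the phases have the form $(N_1+N_2)\varphi(v)+(N_2+N_3)\varphi(\hat v)$, so resonance requires $N_1=N_3=-N_2$. The resonant part of
\[
\cos(2^j\varphi(v))\,\sin\big(2^j(\varphi(u')+\varphi(\hat v))\big)\cos(2^j\varphi(\hat u'))
\]
is $\frac14\sin(2^jD)$, where $D=\varphi(u')-\varphi(v)+\varphi(\hat v)-\varphi(\hat u')$. Write $\theta(x)=\arctan(s/(2x))$ for the inclination of the wall. Since $\varphi(u')-\varphi(v)=\theta(x)+\theta(x')$, we get
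\[
D=\theta(x)-\theta(x'')=P_sx^{-2}+O(x^{-3}),\qquad P_s:=\tfrac s2\big(t(v)+t(\hat v)\big).
\]
The product of the three coefficients is $A2^{-j\omega}=A2^{-j/2}$. Put $\mathsf m:=\frac14q_*\chi_1(v)^2\chi_2(\hat v)^2\ud v\ud\hat v$.

\medskip\noindent\emph{The case $d\ge2$.}
The resonant part of $\cos(2^j\varphi(v))\sin(2^j\varphi(u'))$ is $\frac12\sin(2^jD)$, where now $D=\varphi(u')-\varphi(v)$. Its coefficient is $A2^{-jc}=A2^{-j/3}$. Put $\mathsf m:=\frac12q_*\chi_1(v)^2\ud v$.

To compute $D$, use the coordinates of~\eqref{eq:wall}. Let $Y(l)$ be the value of $|y|^2-g^2$ at time $l\in[0,L]$ along the flight. Then $Y(0)=Y(L)=0$, and
\[
Y'(0)=-\frac{2\nu(v)}{\cos\theta},\qquad Y'(L)=\frac{2g(\zeta)\nu(u')}{\cos\theta'},\qquad Y'''=\tfrac12s(s-1)v_1^3h^3+O(h^4).
\]
The trapezoidal rule for $\int_0^LY'=0$ gives $Y'(0)+Y'(L)=L^2Y'''(l_*)/6$ for some $l_*\in[0,L]$. Also $Lv_1=2t(v)+O(h)$ and $|u'_\perp|=|v_\perp|/g(\zeta)$. Hence
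\[
D=\log\frac{\cos\theta'}{\cos\theta}+\log\frac{Y'(L)}{-Y'(0)}=P_sx^{-3}+O(x^{-4}),\qquad
P_s:=\frac{s^2t}{4}+\frac{s(s-1)t^2v_1}{6\nu}.
\]

\medskip\noindent\emph{Conclusion.}
The function $W$ is $(1/n)$-H\"older with $W(0)=0$, and $M(\infty)=\varpi(t)=0$. In both cases, therefore,
\[
M(x)=\frac{s\mu_J}{x}+A\int W(P_sx^{-n})\ud\mathsf m+O(x^{-1-1/n}).
\]
This shows that the hypotheses of Lemma~\ref{lem:lamperti} hold.

Extending the sum in $W$ to all $j\in\mathbb Z$ changes it by $O(|y|)$. For $y>0$ the extended sum is $y^{1/n}$ times a continuous periodic function of $\log_2y$, whose mean is
\[
C_n:=\frac1{\log2}\int_0^\infty y^{-1-1/n}\sin y\ud y>0.
\]
It follows that $2\sigma_J^{-2}\int^xM=E(s)\log x+O(1)$, where
\[
E(s):=\frac{2}{\sigma_J^2}\big(s\mu_J+AC_n\Gamma(s)\big),\qquad\Gamma(s):=\int\sgn(P_s)|P_s|^{1/n}\ud\mathsf m.
\]
The process is transient if $E(s)>1$, and recurrent otherwise.

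Since $t>0$ on $U_1\cup U_2$, we have $\Gamma(1)>0$. Choose $A$ and then $J$ large enough that $E(1)>1$ and $\mu_J<0$. The process is then transient at $s=1$, that is, at $\gamma=1/2$. As $s\to0$ we have $E(s)\to0$. As $s\to\infty$ we have $\Gamma(s)=O(s^{2/3})$, so $E(s)\to-\infty$. The process is therefore recurrent for $\gamma$ near $0$ and near $1$.
\end{proof}

\subsection{Transience at the critical value}

\begin{proof}[Proof of Proposition~\ref{prop:examples}(b)]
Take a base kernel with $\mu>0$. Perturb it by~\eqref{eq:pseries} and~\eqref{eq:two}, with $\varphi(v)=v_1$. Theorem~\ref{thm:test} and~\eqref{eq:linear} both apply. Put $W(y):=\sum_{j\ge J}c_j2^{-j}\sin(2^jy)$. By~\eqref{eq:nonres},
\[
V(\eps)=\mu_J\eps+\frac{q_*}2\int\chi_1(v)\chi_1(\Theta_\eps v)\,W\big((\Theta_\eps v)_1-v_1\big)\ud v+O(\eps^2),
\]
where $\mu_J\to\mu$ as $J\to\infty$. By~\eqref{eq:first}, $(\Theta_\eps v)_1-v_1=\eps\nu(v)+O(\eps^2)$. We estimate $W(y)$ as $y\downarrow0$ by splitting the sum at $j=\log_2(1/y)$.

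If $c_j=1$, then $W(y)\sim y\log_2(1/y)$. Hence $\Lambda(y)/\log y\to\infty$, and $\gc=0$.

If $c_j=-j^{-3/2}$, then
\[
W(y)/y=-\sum_{j\ge J}j^{-3/2}+(2+o(1))\big(\log_2(1/y)\big)^{-1/2}.
\]
For large $J$ this gives $\Lambda(y)=C\log y+(C'+o(1))\sqrt{\log y}$, with $C,C'>0$. The integral in~\eqref{eq:test} then converges exactly when $s\ge1/C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:examples}(c)]
Let $N_j:=2^{2^j}$ and $r(v):=\chi_1(v)\sum_{j\ge J}j^{-2}\cos(N_jv_1)$, with $J$ large. Let $p$ be the probability density proportional to $p_*(v)+r(v)+r(-v)$. Choose $s>0$ such that $f:=s\dot t-t^2/2$ satisfies $\int pf=0$.

The function $f$ is even and analytic, and it is non-constant since $f(0)>0$. So there is a small, smooth, even function $\tilde q$, compactly supported in $U_3\cup(-U_3)$, with $\int\tilde q=0$ and $\int\tilde qf<0$. Define
\[
\kappa(u,v):=p(v)+\Big(r(u)-\int pr\Big)\tilde q(v).
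\]
This kernel is admissible, with $\varpi=p$ and $\cK t\equiv0$. Our choice of $s$ corresponds to the value~\eqref{eq:gc}.

Put $g:=\cK f=(\int\tilde qf)(r-\int pr)$ and $G(x,u):=1/\log x-g(u)/(x\log x)^2$. By Taylor's theorem and Lemma~\ref{lem:geometry},
\begin{equation}\label{eq:super}
\begin{split}
-(x\log x)^2(\cP-I)G&=\int\kappa(u,v)g(u')\ud v+O(1/\log x)\\
&=\Big(\int\tilde qf\Big)\int p(v)\big[r(u')-r(v)\big]\ud v+O(1/\log x).
\end{split}
\end{equation}
The argument for~\eqref{eq:nonres} shows that the last integral is a positive multiple of
\[
\sum_{j\ge J}j^{-4}\int\chi_1(v)^2\big[\cos(N_j(u'_1-v_1))-1\big]\ud v+O(1/x).
\]
Every summand is non-positive. Consider the first $j$ with $N_j\ge x^2$, for which $j=O(\log\log x)$. As $x\to\infty$, we have $x(u'_1-v_1)\to s\nu(v)$ in $C^2$, and $\nu$ has no critical point in $U_1$. Integration by parts shows that the integral of the cosine term tends to $0$.

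The right-hand side of~\eqref{eq:super} is thus at least a positive multiple of $(\log\log x)^{-4}$ for large $x$. So $G$ is positive and superharmonic for large $x$, and tends to $0$. Transience follows as at the end of the proof of Proposition~\ref{prop:harmonic}.
\end{proof}

\appendix
\section{A bilinear estimate}\label{sec:app}

The following lemma is a version of the familiar fact that H\"older exponents add under convolution.

\begin{lemma}\label{lem:bilinear}
Let $f,g$ be continuous, let $a,b\ge0$, and let $\eps\ge0$ be small.
\begin{enumerate}
\item Suppose that $a+b<1$. Let $U=\{v\in S_0:t_\eps(v)\in E\}$, where $E\subseteq\R$ is an interval. Let $T_0,T_1$ be smooth maps in a fixed small $C^2$-neighbourhood of the identity, with $\|T_1-T_0\|_{C^1}\le\Delta\le1$. Then
\[
\Big|\int_Uf\,(g\circ T_1-g\circ T_0)\Big|\le C\Delta^{a+b}\|f\|_b\|g\|_a.
\]
\item Suppose that $a+b<2$, that $f$ vanishes outside $S_0$, and that $0<\eps/2\le\eta\le\eps$. Then
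\[
\Big|\int f\,\Big[g\circ\Theta_\eps-g-\frac\eps\eta(g\circ\Theta_\eta-g)\Big]\Big|\le C\eps^{a+b}\|f\|_b\|g\|_a.
\]
\end{enumerate}
The constants depend only on $a$, $b$, $d$, $S_0$ and $S_1$.
\end{lemma}

\begin{proof}
Denote the integral by $\cB(f,g)$. Put $k=1$ in case (a). Put $k=2$ and $\Delta=\eps$ in case (b). We claim that
\begin{equation}\label{eq:three-bounds}
|\cB(f,g)|\le C\min\big(\|f\|\,\|g\|,\ \Delta^k\|f\|\,\|g\|_k,\ \Delta^k\|f\|_k\|g\|\big).
\end{equation}
The first two bounds are immediate.

For the third bound in case (a), let $T_r:=(1-r)T_0+rT_1$. Then $\partial_r(g\circ T_r)=Y_r\cdot\nabla(g\circ T_r)$, where the vector field $Y_r:=(DT_r)^{-1}(T_1-T_0)$ is $O(\Delta)$ in $C^1$. The sets $U$ have uniformly bounded perimeter, because $t$ has no critical point. Integration by parts gives the bound. In case (b), the substitution $v\mapsto\Theta_\eps v$ shows that the second derivative of $\eps\mapsto\int f\,g\circ\Theta_\eps$ is at most $C\|f\|_2\|g\|$ in absolute value. This remains true if $S_0$ is slightly enlarged.

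Let $f_m,g_m$ be mollifications of $f,g$ with an even kernel, at scale $\delta2^{-m}$ for a small fixed $\delta$. On a ball between $S_0$ and $S_1$ we have
\[
\|f-f_m\|\le C2^{-mb}\|f\|_b,\qquad\|f_{m+1}-f_m\|_k\le C2^{m(k-b)}\|f\|_b,
\]
and likewise for $g$ with exponent $a$. These bounds also hold for $m=-1$, with $f_{-1}=g_{-1}=0$. By~\eqref{eq:three-bounds},
\begin{align*}
&\cB(f-f_m,g-g_m)-\cB(f-f_{m+1},g-g_{m+1})\\
&\qquad=\cB(f_{m+1}-f_m,g-g_m)+\cB(f-f_{m+1},g_{m+1}-g_m)\\
&\qquad=O\big(\Delta^k2^{m(k-a-b)}\big)\|f\|_b\|g\|_a.
\end{align*}
Sum over $-1\le m<m_*$, where $m_*$ is the least integer with $2^{-m_*}\le\Delta$. Estimate the remainder $\cB(f-f_{m_*},g-g_{m_*})$ by the first bound in~\eqref{eq:three-bounds}. Both contributions are $O(\Delta^{a+b})\|f\|_b\|g\|_a$.
\end{proof}

\end{document}
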